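\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\x{{\mathbf x}}
\def\pp{{\mathbf p}}
\let\wtd=\widetilde

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Laurent property of generalized cluster variables]
{A short proof of the Laurent property of generalized cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Chekhov and Shapiro that generalized
cluster variables are Laurent polynomials in the initial cluster. Exchange polynomials may have
any degrees, and their coefficients need be neither reciprocal nor normalized. We solve an
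exchange relation for one of its coefficients, so that the two exchanged variables become
independent coordinates. The required cancellation then reduces to the fact that a Laurent
polynomial in one variable with no pole at zero is a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The Laurent phenomenon has been the basic fact about cluster variables since their introduction
by Fomin and Zelevinsky~\cite{FZ1}. Studying Riemann surfaces with orbifold points, Chekhov and
Shapiro~\cite{CS} met the three-term exchange relation $cc'=a^2+2\cos(\pi/p)ab+b^2$. It led them to
cluster algebras with exchange polynomials of arbitrary degree, and they showed that the Laurent
phenomenon persists there \cite[Theorem~2.5]{CS}. That theorem is the subject of this paper.

Two elementary approaches to such statements are known. The first is the caterpillar
lemma~\cite{FZ1,FZ2}, which is quoted in~\cite{CS} and extended in~\cite{LP}. One expands a cluster
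variable in two clusters near the initial one, proves that the denominators are coprime, and appeals
to unique factorization. The streamlined version for binomial relations in \cite[Sec.~3.3]{FWZ}
still needs the coprimality arguments, and it treats commuting and noncommuting mutations separately.
The second approach, due to Berenstein, Fomin, and Zelevinsky \cite[Theorem~1.5]{BFZ}, is to prove
that the upper bound of a coprime seed is invariant under mutations. It was carried over to
generalized seeds in \cite[Theorem~4.1]{GSV} and to Laurent phenomenon algebras in~\cite{DL,Fei}.
Most of the work in \cite[Sec.~4]{BFZ} goes into showing that an upper bound of rank two is
generated by four cluster variables. There is also a geometric proof for ordinary cluster algebras
by blowups of toric varieties~\cite{GHK}, and generalized cluster algebras can be realized as
subquotients of ordinary ones~\cite{RW,AN}.

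Here we keep the induction of~\cite{BFZ} but avoid computing any upper bound. We observe that the
two rings to be intersected lie in two localizations of the ring we want to reach. Once an exchange
relation is solved for a coefficient, one of the two inverted elements is a coordinate, and it is
enough to set this coordinate to zero. Thus we need no caterpillar lemma, no factorization or
irreducibility arguments, and no structure theory in rank two. The whole proof consists of
Lemma~\ref{lm:main} and a specialization of coefficients, and it uses no result from the literature.

Several ingredients are borrowed, although we prove all that we use. The rings $U_i$ below come from
\cite[Lemma~4.1]{BFZ}. The passage to independent coefficients and the congruence in Step~2 come
from~\cite{FZ1,FZ2}. The identity in Step~1 is the hypothesis of the caterpillar lemma checked
in~\cite{CS}. Our contribution is the shortcut through (\ref{eq:two}) and Step~3. Its nearest
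relative known to us is the use of additional frozen variables to obtain coprimality in~\cite{FWZ}.

\section{Generalized cluster algebra}\label{s:algebra}

\subsection{Seeds and mutations}

We first recall the definitions of~\cite{CS}. Let $\PP$ be a torsion-free abelian group written
multiplicatively, and let $\F$ be the field of rational functions in $n$ variables over the field of
fractions of $\ZZ\PP$. Fix positive integers $d_1,\dots,d_n$, and write $[b]_+=\max(b,0)$.

\begin{df}
A \emph{seed} $q=(\x,\pp,B)$ consists of
\begin{itemize}
\item a \emph{cluster} $\x=(x_1,\dots,x_n)$ of algebraically independent generators of $\F$ over
the field of fractions of $\ZZ\PP$;
\item \emph{coefficients} $p_{i;\ell}\in\PP$, where $1\le i\le n$ and $0\le\ell\le d_i$;
\item a skew-symmetrizable $n\times n$ matrix $B=(b_{ij})$ such that all $\beta_{ij}=b_{ij}/d_i$ are
integers.
\end{itemize}
Its \emph{exchange polynomials} are
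$$
\theta_i=\sum_{\ell=0}^{d_i}p_{i;\ell}\,u_i^{\ell}v_i^{d_i-\ell},\qquad\text{where}\quad
u_i=\prod_j x_j^{[\beta_{ij}]_+},\quad v_i=\prod_j x_j^{[-\beta_{ij}]_+}.
$$
\end{df}

We use skew-symmetrizability only through the fact that $b_{ij}$ and $b_{ji}$ either have opposite
signs or both vanish. In particular, $\theta_i$ does not contain $x_i$.

\begin{df}
A \emph{mutation} of $q$ in direction $k$ is a seed $q'=(\x',\pp',B')$ with $x'_k=\theta_k/x_k$,
with $x'_i=x_i$ for $i\ne k$, and with
\begin{equation}\label{eq:B}
b'_{ij}=\begin{cases}
-b_{ij}&\text{if $i=k$ or $j=k$},\\
b_{ij}+\frac12\bigl(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|\bigr)&\text{otherwise},
\end{cases}
\end{equation}
\begin{equation}\label{eq:p}
p'_{k;\ell}=p_{k;d_k-\ell},\qquad
p'_{i;\ell}=\lambda_i\,\kappa_i^{\ell\beta_{ik}}\,p_{i;\ell}\quad(i\ne k).
\end{equation}
Here $\kappa_i=p_{k;d_k}$ if $b_{ik}\ge0$ and $\kappa_i=p_{k;0}$ if $b_{ik}<0$, while the
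\emph{scale factors} $\lambda_i\in\PP$ are arbitrary.
\end{df}

The rule in~\cite{CS} prescribes only the ratios $p'_{i;\ell}/p'_{i;0}$ for $i\ne k$, and the scale
factors record the remaining freedom. We mark all objects attached to $q'$ by a prime. The formulas
give $\theta'_k=\theta_k$, and they show that $q$ is the mutation of $q'$ in direction $k$ with scale
factors $\lambda_i^{-1}$. Two seeds joined by a chain of mutations are \emph{mutation-equivalent}.

\subsection{The Laurent property}

With a seed $q$ we associate the rings
$$
U_i(q)=\ZZ\PP\bigl[x_j^{\pm1}: j\ne i\bigr]\bigl[x_i,\ \theta_i/x_i\bigr],\qquad
U(q)=U_1(q)\cap\dots\cap U_n(q).
$$
Each of them contains $x_1,\dots,x_n$ and lies in $\ZZ\PP[x_1^{\pm1},\dots,x_n^{\pm1}]$.

\begin{theorem}[Laurent property]\label{thm:Laurent}
Every cluster variable of every seed mutation-equivalent to $q$ belongs to $U(q)$. In particular, it
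is a Laurent polynomial in the cluster of $q$ with coefficients in $\ZZ\PP$.
\end{theorem}

The proof rests on one inclusion. Call a seed \emph{generic} if $\PP$ is a free abelian group and the
coefficients $p_{i;\ell}$ are distinct members of one of its bases.

\begin{lm}\label{lm:main}
Let $q'$ be a mutation of $q$ in direction $k$, and let $q'$ be generic. Then
$U_i(q)\cap U_k(q)\subset U_i(q')$ for every $i\ne k$.
\end{lm}

\begin{proof}
Put $x=x_i$, $y=x_k$, $y'=x'_k$, $z=\theta'_i/x$, and $R=\ZZ\PP[x_j^{\pm1}:j\ne i,k]$. Write
$\theta_i=P(y)$ and $\theta_k=Q(x)$, where $P$ and $Q$ are polynomials over $R$. The three rings in
question are
$$
U_i(q)=R[y^{\pm1},x,P(y)/x],\qquad U_k(q)=R[x^{\pm1},y,y'],
$$
$$
V:=U_i(q')=R[(y')^{\pm1},x,z].
$$

\smallskip\noindent\emph{Step 1. The mutation rules say that}
\begin{equation}\label{eq:subst}
P\bigl(Q(0)/y'\bigr)=L\,\theta'_i\qquad\text{for some }L\in R[(y')^{\pm1}].
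\end{equation}
If $b_{ik}=0$, then $P$ is constant and $\theta'_i=\lambda_i\theta_i$. Otherwise let $\varepsilon$ be
the sign of $b_{ik}$. Since $b_{ki}$ has the opposite sign, only one term of $\theta_k$ is free of
$x$. Together with (\ref{eq:B}), this gives
$$
Q(0)=\kappa_i\prod_jx_j^{[\varepsilon b_{kj}]_+},\qquad \beta'_{ik}=-\beta_{ik},\qquad
\beta'_{ij}=\beta_{ij}+\beta_{ik}[\varepsilon b_{kj}]_+\quad(j\ne k).
$$
Hence the substitution $y\mapsto Q(0)/y'$ takes $u_i/v_i=\prod_jx_j^{\beta_{ij}}$ to
$\kappa_i^{\beta_{ik}}u'_i/v'_i$. By (\ref{eq:p}), it takes
$\theta_i/v_i^{d_i}=\sum_\ell p_{i;\ell}(u_i/v_i)^\ell$ to $\lambda_i^{-1}\theta'_i/(v'_i)^{d_i}$.
It also takes $v_i$ to a Laurent monomial, and (\ref{eq:subst}) follows.

\smallskip\noindent\emph{Step 2. We have}
\begin{equation}\label{eq:two}
U_k(q)\subset V[1/x],\qquad U_i(q)\subset V[1/y].
\end{equation}
It suffices to see that $V$ contains $y$ and $P(y)/x$. The element $y=Q(x)/y'$ lies in $V$ and is
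congruent to $Q(0)/y'$ modulo $xV$. By (\ref{eq:subst}), we get $P(y)\equiv Lxz\equiv0$ modulo $xV$.

\smallskip\noindent\emph{Step 3. We have $V[1/x]\cap V[1/y]=V$.}
Put $s=p'_{i;0}$. Since $q'$ is generic, $R[(y')^{\pm1}]=S[s^{\pm1}]$, where $S$ is the ring of
Laurent polynomials over $\ZZ$ in the other basis elements of $\PP$ and in the $x'_j$ with $j\ne i$.
The relation $xz=\theta'_i$ reads
$$
xz=sM+N,
$$
where $M=(v'_i)^{d_i}$ is a unit of $S$ and $N\in S$. We may therefore take $x,z$ in place of $x,s$
as independent variables over $S$. In these variables, $V=S[x,z][1/s]$, and
$$
s=(xz-N)/M,\qquad y=Q(x)/y'.
$$
Both are polynomials in $S[x,z]$, because $Q(x)=\theta'_k$ does not involve $s$. Neither vanishes at
$x=0$, because $N$ and $Q(0)$ are nonempty sums of monomials with plus signs.

Now let $f\in V[1/x]\cap V[1/y]$. As $f\in V[1/x]$, for some $e\ge0$ the element $s^ef$ is a Laurent
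polynomial in $x$ over $S[z]$. As $f\in V[1/y]$, the same element is a polynomial divided by powers
of $s$ and $y$, so it has no pole at $x=0$. Hence $s^ef\in S[x,z]$, and $f\in V$.

\smallskip
Steps 2 and 3 together prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Laurent}]
Let $q_0,q_1,\dots,q_m=q$ be a chain of mutations. We show that all its cluster variables lie in
$U(q_m)$.

Suppose first that all the $q_r$ are generic. A mutation in direction $k$ does not change $U_k$, since
it merely swaps the generators $x_k$ and $\theta_k/x_k$. With Lemma~\ref{lm:main}, this gives
$$
U(q_0)\subset U(q_1)\subset\dots\subset U(q_m).
$$
The cluster of $q_r$ lies in $U(q_r)$, so we are done in this case.

In general, replace the coefficients of $q_0$ and all scale factors along the chain by independent
symbols, and let $\wtd\PP$ be the free abelian group on these symbols. Mutating in the same
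directions, we obtain a chain $\wtd q_0,\dots,\wtd q_m$ over $\wtd\PP$ with the same matrices.
Mutations are reversible, so the coefficients of any $\wtd q_r$ together with all the scale factors
generate $\wtd\PP$. Their number equals the rank of $\wtd\PP$, so they form a basis. Thus every
$\wtd q_r$ is generic, and all cluster variables of the new chain lie in $U(\wtd q_m)$.

Let $\varphi$ be the homomorphism from the Laurent ring of $\wtd q_m$ to that of $q_m$ which returns
to each symbol its value and sends the cluster of $\wtd q_m$ to that of $q_m$. It maps $U(\wtd q_m)$
into $U(q_m)$, and by (\ref{eq:p}) it sends the coefficients of each $\wtd q_r$ to those of $q_r$.
Applying it to the exchange relations $x_k(\wtd q_{r-1})\,x_k(\wtd q_r)=\theta_k(\wtd q_r)$ for
$r=m,\dots,1$, where $k$ is the direction of the $r$th mutation, we see that it sends the cluster of
each $\wtd q_r$ to that of $q_r$. Hence these clusters lie in $U(q_m)$.
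\end{proof}

\section{Examples and remarks}

\subsection{Rank two}

We write out Lemma~\ref{lm:main} in type $B_2$. Let $i=1$, $k=2$, $d_1=b_{12}=2$, and
$d_2=-b_{21}=1$, so that $P(y)=a+by+cy^2$ and $Q(x)=gx+h$. With $\lambda_1=1$, the new exchange
relation is $xz=a(y')^2+bhy'+ch^2$. Step~2 amounts to the formulas
$$
y=\frac{gx+h}{y'},\qquad \frac{P(y)}{x}=\frac{z+bgy'+2cgh+cg^2x}{(y')^2},
$$
and in Step~3 we eliminate $s=a=(xz-bhy'-ch^2)/(y')^2$.

\begin{remark}
Genericity is not assumed in the theorem, but it cannot simply be omitted from the lemma. Take $n=2$,
$B=0$, $d_1=d_2=1$, and let all coefficients and scale factors be $1$. Then $2/(xy)=y'/x$ lies in
$U_1(q)\cap U_2(q)$ but not in $U_1(q')=\ZZ\PP[(y')^{\pm1},x,2/x]$.
\end{remark}

\subsection{Coefficients at orbifold points}

The proof never divides by a middle coefficient $p_{i;\ell}$, $0<\ell<d_i$. For the generic chain, we
may therefore replace $\ZZ\wtd\PP$ throughout by its subring of elements that are polynomial in the
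middle coefficients and Laurent in the extreme coefficients and scale factors, and shrink $S$
accordingly. By (\ref{eq:p}), this subring is the same for all the $\wtd q_r$.

Consequently, Theorem~\ref{thm:Laurent} holds for coefficients in any integral domain, provided that
the extreme coefficients and scale factors are units and no exchange polynomial is zero. This covers
the orbifold relations $cc'=a^2+\omega_pab+b^2$ of~\cite{CS}, where $\omega_p=2\cos(\pi/p)$, over the
ring generated by the numbers $\omega_p$. The value $\omega_2=0$ is allowed.

\begin{remark}
Solving for $s$ involves a subtraction, so our argument says nothing about the positivity of the
Laurent polynomials. For this property, conjectured in~\cite{CS}, see~\cite{BLM,AN}.
\end{remark}

\end{document}
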